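\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\HLr}{\mathrm{HL}^{\mathrm{r}}}
\newcommand{\HLm}{\mathrm{HL}^{\mathrm{m}}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
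\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}
\title{Leibniz homology for groups: existence and an obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-L. Loday conjectured that groups have a \textit{Leibniz homology}: a coZinbiel coalgebra which maps to group homology, equals $\TT(A\otimes\Bbbk)$ for an abelian group $A$, and is a bialgebra for the linear group. Rack homology has these properties except for the value on abelian groups. We prove that a functor with all of them exists over every field, and that such a functor can be computed by a functorial chain complex if and only if the characteristic is $0$. In characteristic $0$ our theory sends a nilpotent group to the Leibniz homology of its Malcev Lie algebra, and $\GL(R)$ to the tensor algebra on the $K$-theory of $R$.
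\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Leibniz homology of Lie algebras}
Loday lifted the Chevalley--Eilenberg differential of a Lie algebra $\fg$ from $\Lambda(\fg)$ to $\TT(\fg)$. The resulting homology $\HL_\bullet(\fg)$ is a coZinbiel coalgebra, and it maps to $\HH_\bullet(\fg)$ \cite{L93,L95}. It equals $\TT(\fg)$ when $\fg$ is abelian. It turns a direct product into a free product $*$, the sum of all alternating tensor products of the positive-degree parts \cite{L96}. In characteristic $0$, its value on the matrices over an algebra is the tensor algebra on shifted Hochschild homology.

\subsection*{Conjectural Leibniz homology for groups}
Let $\Bbbk$ be a field. We state Loday's three conjectures \cite{L93,L03} following Covez \cite{C14}. We add bijectivity in degree $1$ and naturality in (L2), so that the trivial morphism $\theta$ is excluded.

\begin{conjecture*}[Loday]
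There is a functor $\HL_\bullet(-,\Bbbk)$ from groups to connected coZinbiel coalgebras with the following properties.
\begin{itemize}
\item[(L1)] There is a natural morphism of cocommutative coalgebras $\theta:\HL_\bullet(G,\Bbbk)\to\HH_\bullet(G,\Bbbk)$, bijective in degree $1$.
\item[(L2)] For $A$ abelian, $\HL_\bullet(A,\Bbbk)$ is a coZinbiel-associative bialgebra naturally isomorphic to $\TT(A\otimes\Bbbk)$. In characteristic $0$, $\theta$ is the projection onto $\Lambda(A\otimes\Bbbk)$.
\item[(L3)] For every unital ring $R$, the direct sum of matrices makes $\HL_\bullet(\GL(R),\Bbbk)$ a coZinbiel-associative bialgebra.
\end{itemize}
\end{conjecture*}

The conjecture also asks that $\HL_\bullet$ be defined on objects more general than groups, the \textit{coquecigrues}, which it leaves undefined. Loday pointed to pre-crossed modules as an approximation (\cite[p.~124]{L03}, see \cite{M}). We therefore consider two further properties.
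\begin{itemize}
\item[(L4)] There is a natural isomorphism $\HL_\bullet(G_1\times G_2,\Bbbk)\simeq\HL_\bullet(G_1,\Bbbk)*\HL_\bullet(G_2,\Bbbk)$.
\item[(L5)] The functor extends to pre-crossed modules, among which groups form a full subcategory.
\end{itemize}

\subsection*{Earlier work}
Covez \cite{C12,C14} proved that rack homology $\HR_\bullet$ is a coZinbiel coalgebra with a natural morphism $\mathrm S$ to group homology, and that it satisfies (L3). Covez, Farinati, Lebed and Manchon \cite{CFLM} made the homotopies explicit. Nosaka \cite{N} recently showed that the mod $p$ rack cohomology of certain finite connected quandles is a free Zinbiel algebra. However $\HR_\bullet(A,\Bbbk)=\TT(\Bbbk[A\setminus\{0\}])$, so (L2) fails, and so does the degree $1$ clause of (L1). Mostovoy's homology of pre-crossed modules \cite{M} also fails (L2): rationally it gives the tensor algebra on the homology of $A$.

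\subsection*{Results}
We say that $\HL_\bullet$ is \textit{computed by a complex} if it is the homology of a functor from groups to nonnegatively graded chain complexes, and $\theta$ is induced by a natural chain map to the bar complex. Our theorems show that the conjecture holds over every field, and that it has a solution computed by a complex exactly in characteristic $0$.

\subsubsection*{Existence over every field}
\begin{thmA}
For every field $\Bbbk$ there is a natural quotient $\HLr_\bullet(G,\Bbbk)$ of rack homology which satisfies \textup{(L1)--(L5)}. It is the smallest quotient coZinbiel coalgebra through which $\mathrm S$ factors.
\end{thmA}

\subsubsection*{A chain complex in characteristic $0$}
\begin{thmB}
Let $\Bbbk$ have characteristic $0$. There is a theory $\HLm_\bullet(G,\Bbbk)$ satisfying \textup{(L1)--(L5)} which is computed by a complex, and this complex is a strict differential graded coZinbiel coalgebra. Moreover:
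\begin{enumerate}
\item $\theta$ is surjective in degree $2$;
\item if $G$ is nilpotent with Malcev Lie algebra $\fg$, then $\HLm_\bullet(G,\Bbbk)\simeq\HL_\bullet(\fg)\otimes\Bbbk$ naturally, as coZinbiel coalgebras;
\item $\HLm_\bullet(\GL(R),\Bbbk)\simeq\TT\big(\bigoplus_{n\ge1}K_n(R)\otimes\Bbbk\big)$ as bialgebras.
\end{enumerate}
\end{thmB}

\subsubsection*{No chain complex in characteristic $p$}
\begin{thmC}
Let $\Bbbk$ have positive characteristic. No theory satisfying \textup{(L1)} and \textup{(L2)} is computed by a complex, even on finitely generated free abelian groups. The same holds for the integral form of the conjecture.
\end{thmC}

Two of Loday's wider aims are not reached here. We do not integrate arbitrary Leibniz algebras. Nor do we obtain the new groups that he hoped would relate to $K$-theory as Hochschild homology relates to cyclic homology. Indeed, Theorem B(3) shows that (L1)--(L5) do not force such groups to appear.

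\vskip 0.2cm
The article is organized as follows.

\subsection*{Section 1: coZinbiel coalgebras} We fix conventions and prove two formal lemmas.

\subsection*{Section 2: A quotient of rack homology} We construct $\HLr_\bullet$ and prove (L1) and (L4).

\subsection*{Section 3: The Loday complex of a group} We construct $\HLm_\bullet$ and prove (L1) and (L4). The tools come from Quillen \cite{Q} and Bousfield--Kan \cite{BK}. The Leibniz homology of differential graded algebras was brought into rational homotopy theory by Livernet \cite{Li}, and related Lie models appear in \cite{BFMT}.

\subsection*{Sections 4 to 6: Abelian groups, the linear group, pre-crossed modules} We prove (L2), (L3) and (L5) for both theories, together with Theorem B(2) and B(3).

\subsection*{Section 7: The obstruction in positive characteristic} We prove Theorem C. The use of Steenrod operations is modelled on Carlsson's counterexample to the Steenrod problem \cite{Ca}.

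\subsection*{Appendix A: Loop groups and completions} We state the results from homotopy theory that are used.

\section{coZinbiel coalgebras}

\subsection{Definitions}
The Koszul sign rule is in force, and $\tau$ is the flip. A \textit{connected coZinbiel coalgebra} is a graded space $C=\Bbbk\oplus\overline C$, with $\overline C$ in positive degrees, and a map $\delta:\overline C\to\overline C\otimes\overline C$ such that
\[
(\delta\otimes\id)\delta=\big(\id\otimes(\delta+\tau\delta)\big)\delta .
\]
For $x\in\overline C$ put $\Delta_\prec x=x\otimes1+\delta x$ and $\Delta x=\Delta_\prec x+\tau\Delta_\prec x$. With $\Delta1=1\otimes1$, the map $\Delta$ is a cocommutative coproduct. We call $C$ a \textit{coZinbiel-associative bialgebra} if it also has an associative product with unit $1$ such that $\Delta_\prec(xy)=\Delta_\prec(x)\Delta(y)$ for $x\in\overline C$ and $y\in C$.

For a positively graded space $V$, the tensor algebra $\TT(V)$ is such a bialgebra, with
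\begin{equation}\label{half}
\delta(v_1\cdots v_n)=\sum_{1\in I\subsetneq\{1,\dots,n\}}\pm\, v_I\otimes v_{I^c},
\end{equation}
where $v_I$ is the subword indexed by $I$. It is cofree \cite{L95}: a linear map $f:\overline C\to V$ lifts to a unique morphism $\widetilde f:C\to\TT(V)$, given on $\overline C$ by
\[
\widetilde f=\sum_{r\ge1}f^{\otimes r}\delta^{(r)},\qquad \delta^{(1)}=\id,\quad\delta^{(r)}=(\id\otimes\delta^{(r-1)})\delta .
\]
A \textit{coideal} is a graded subspace $J\subset\overline C$ with $\delta J\subset J\otimes\overline C+\overline C\otimes J$. The kernel of $\widetilde f$ is a coideal, and by the formula it is the largest coideal contained in $\ker f$.

\subsection{Free products}
Put $C_1*C_2=\Bbbk\oplus\bigoplus\overline C_{i_1}\otimes\cdots\otimes\overline C_{i_r}$, the sum running over the nonempty sequences in $\{1,2\}$ with $i_j\neq i_{j+1}$. Two maps $p_i:C\to C_i$ define a map
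\[
\Psi:C\to C_1*C_2\quad\text{with components}\quad(p_{i_1}\otimes\cdots\otimes p_{i_r})\delta^{(r)}.
\]
The next lemma is a twisted form of the decomposition behind Loday's K\"unneth formula \cite{L96,O}. Let $V_1,V_2$ have homogeneous bases, whose elements we call letters of colour $1$ and $2$. Let $p_i:\TT(V_1\oplus V_2)\to\TT(V_i)$ be the projections.

\begin{lemma}\label{triangular}
Let $\delta$ be given on words by \eqref{half}, except that the letters of $v_{I^c}$ may be replaced by letters of the same colour when $I$ is not an initial segment. Then $\Psi:\TT(V_1\oplus V_2)\to\TT(V_1)*\TT(V_2)$ is bijective.
\end{lemma}

\begin{proof}
Identify the target with the source by concatenation. Let $w$ be a word of length $n$ whose maximal one-colour blocks have lengths $(n_1,\dots,n_b)$. The terms of $\Psi(w)$ are indexed by the partitions $(I_1,\dots,I_r)$ of the positions into one-colour sets of alternating colours with $\min I_1<\dots<\min I_r$. Such a term is a word with block lengths $(|I_1|,\dots,|I_r|)$.

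The first position outside $I_1$, if there is one, has the other colour. So $I_1$ contains the first block. If it equals that block, we repeat the argument on the rest of $w$. Thus one term is $w$, and all other terms have lexicographically greater block lengths. Since $n$ has finitely many compositions, $\Psi$ is unitriangular.
\end{proof}

\subsection{External products}
Let $E$ be a functor from groups, or from pointed connected spaces, to connected coZinbiel coalgebras, with value $\Bbbk$ on the trivial object. An \textit{external product} is a natural associative map $\kappa:E(G_1)\otimes E(G_2)\to E(G_1\times G_2)$ such that $\kappa(-\otimes1)$ and $\kappa(1\otimes-)$ are induced by the inclusions, and
\begin{equation}\label{semihopf}
\Delta_\prec\kappa(x\otimes y)=(\kappa\otimes\kappa)(\id\otimes\tau\otimes\id)(\Delta_\prec x\otimes\Delta y)\qquad(|x|>0).
\end{equation}
If a map $\mu:G\times G\to G$ becomes associative and unital after applying $E$, then $E(\mu)\kappa$ makes $E(G)$ a coZinbiel-associative bialgebra.

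\begin{lemma}\label{multiplicative}
Every natural morphism of cocommutative coalgebras $\theta:E\to\HH_\bullet(-,\Bbbk)$ carries $\kappa$ to the cross product.
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be induced by the projections. By \eqref{semihopf}, $\kappa$ commutes with $\Delta$. By naturality, $p_i\kappa$ is the identity on the $i$-th factor and the counit on the other one. Hence $(p_1\otimes p_2)\Delta\kappa=\id$, and so $(p_1\otimes p_2)\Delta\theta\kappa=\theta\otimes\theta$. In ordinary homology, $(p_1\otimes p_2)\Delta$ is inverse to the cross product.
\end{proof}

\section{A quotient of rack homology}

In this section $\Bbbk$ is any field, and we omit it from the notation.

\subsection{Rack homology}
For a pointed rack $(X,\lhd,e)$, the space $\CR_n(X)$ is the quotient of $\Bbbk[X^n]$ by the tuples containing $e$. The differential is
\[
d(x_1,\dots,x_n)=\sum_i(-1)^{i+1}\big((x_1\lhd x_i,\dots,x_{i-1}\lhd x_i,x_{i+1},\dots,x_n)-(x_1,\dots,\widehat{x_i},\dots,x_n)\big).
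\]
Define $\delta$ by \eqref{half}, where each letter $x_j$ of the second factor is acted on successively by the $x_i$ with $i\in I$ and $i>j$, in increasing order of $i$. A group is a pointed rack for $g\lhd h=h^{-1}gh$. We use the following result.

\begin{theorem}[\cite{C14}; see also \cite{CFLM}]
The map $\delta$ is a chain map, and it makes $\HR_\bullet(X)$ a connected coZinbiel coalgebra. For a group $G$ there is a natural morphism of cocommutative coalgebras $\mathrm S:\HR_\bullet(G)\to\HH_\bullet(G)$, with $\mathrm S(g)=[g]$ in degree $1$.
\end{theorem}

The two factors of $G_1\times G_2$ act trivially on each other. So concatenation $\CR_\bullet(G_1)\otimes\CR_\bullet(G_2)\to\CR_\bullet(G_1\times G_2)$ is a chain map satisfying \eqref{semihopf}, and $\HR_\bullet$ has an external product $\kappa$.

\subsection{The quotient}
\begin{definition}
The coalgebra $\HLr_\bullet(G)$ is the image of $\widetilde{\mathrm S}:\HR_\bullet(G)\to\TT(\HH_{>0}(G))$. The map $\theta$ is the projection onto words of length at most $1$.
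\end{definition}

Thus $\HLr_\bullet(G)=\HR_\bullet(G)/J(G)$, where $J(G)$ is the largest coideal in $\ker\mathrm S$. This is the minimality asserted in Theorem A.

\begin{theorem}
The functor $\HLr_\bullet$ satisfies \textup{(L1)} and \textup{(L4)}, and it inherits the external product $\kappa$.
\end{theorem}

\begin{proof}
The map $\theta$ is induced by $\mathrm S$ on a quotient coalgebra, so it is a natural morphism of coalgebras. In degree $1$ the target of $\widetilde{\mathrm S}$ is $\HH_1(G)$, and $\mathrm S$ is onto. This gives (L1).

Put $G=G_1\times G_2$. The subspace $\kappa\big(J(G_1)\otimes\HR_\bullet(G_2)+\HR_\bullet(G_1)\otimes J(G_2)\big)$ is a coideal by \eqref{semihopf}. It lies in $\ker\mathrm S$ by Lemma \ref{multiplicative}. So it lies in $J(G)$, and $\kappa$ descends.

We prove that $\Psi:\HLr_\bullet(G)\to\HLr_\bullet(G_1)*\HLr_\bullet(G_2)$ is bijective. The union $X$ of the two factors is a subrack of $G$. By Lemma \ref{triangular}, $\Psi:\CR_\bullet(X)\to\CR_\bullet(G_1)*\CR_\bullet(G_2)$ is an isomorphism of complexes. Hence $\HR_\bullet(X)$ maps onto $\HLr_\bullet(G_1)*\HLr_\bullet(G_2)$. This map factors through $\HLr_\bullet(G)$, which proves surjectivity.

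For injectivity, put $V_i=\HH_{>0}(G_i)$ and let $f:\HLr_\bullet(G)\to\TT(V_1\oplus V_2)$ be the lift of $(\theta p_1,\theta p_2)$. Its kernel is a coideal killed by both maps $\theta p_i$. It is therefore killed by $(\theta p_1\otimes\theta p_2)\Delta$, which is $\theta$ followed by the K\"unneth isomorphism. By maximality of $J(G)$ this kernel is zero. Lemma \ref{triangular} now shows that $\Psi f$ is injective. By naturality of $\Psi$, the map $\Psi f$ factors through $\Psi:\HLr_\bullet(G)\to\HLr_\bullet(G_1)*\HLr_\bullet(G_2)$, so the latter is injective.
\end{proof}

\section{The Loday complex of a group}

Here we work over $\Q$. For a field of characteristic $0$, one extends scalars at the end. A \textit{space} is a simplicial set with one vertex, and $\CC_\bullet(X)$ is its normalized chain coalgebra. A group is identified with its nerve.

\subsection{Differential graded Leibniz algebras}
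Let $\fh$ be a nonnegatively graded dg Leibniz algebra, and $s$ the suspension. Its Loday complex is $\CL_\bullet(\fh)=\TT(s\fh)$. The differential is the internal one plus
\[
x_1\cdots x_n\mapsto\sum_{i<j}\pm\,x_1\cdots x_{i-1}[x_i,x_j]x_{i+1}\cdots\widehat{x_j}\cdots x_n .
\]
With \eqref{half} it is a dg coZinbiel coalgebra \cite{L95,Li}. The filtration by word length is finite in each degree and has $E^1=\TT(s\HH_\bullet(\fh))$. So $\CL_\bullet$ preserves quasi-isomorphisms.

Let $\fh$ be a Lie algebra with a Lie morphism to the augmentation ideal of a dg algebra $\mathcal A$. Symmetrization gives a morphism of dg coalgebras
\begin{equation}\label{symm}
(\CL_\bullet(\fh),\Delta)\to\BB\mathcal A
\end{equation}
to the bar construction, which factors through the Chevalley--Eilenberg complex. We normalize the overall sign of the bracket term so that this holds. The other choice gives an isomorphic dg coalgebra, by $x\mapsto-x$ on letters.

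\subsection{A Lie algebra attached to a space}
For a finitely generated free group $F$ with augmentation ideal $I$, let $\fm(F)$ be its Malcev Lie algebra, that is, the primitives of $\varprojlim\Q[F]/I^r$. It is the completed free Lie algebra on the logarithms of a basis. For an arbitrary free group, let $\fm(F)$ be the colimit of the $\fm(F')$ over the finitely generated subgroups $F'$.

This defines a functor on free groups, with a natural map $\log:F\to\fm(F)$ and a natural exact sequence
\begin{equation}\label{ab}
0\to[\fm(F),\fm(F)]\to\fm(F)\to F_{\mathrm{ab}}\otimes\Q\to0 .
\end{equation}
Indeed, in finite rank every Lie series without linear term is a finite sum $\sum[v_i,y_i]$ over the generators $v_i$. The general case follows by passing to the colimit.

\begin{definition}
Let $\G X$ be the Kan loop group of $X$, and $\NN$ the normalization functor. We put
\[
\fl(X)=\NN\fm(\G X),\qquad\CL_\bullet(X)=\CL_\bullet(\fl(X)),\qquad\HLm_\bullet(X)=\HH_\bullet(\CL_\bullet(X)),
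\]
where $\fl(X)$ is a dg Lie algebra for the shuffle bracket.
\end{definition}

The logarithm induces natural maps $\lambda:\pi_{n+1}(X)\to\HH_n(\fl(X))$.

\begin{lemma}\label{model}
The functor $\fl$ commutes with directed unions and has the following properties.
\begin{enumerate}
\item It sends weak equivalences to quasi-isomorphisms.
\item It sends rational homology equivalences between finite spaces to quasi-isomorphisms.
\item The map $\fl(X\times Y)\to\fl(X)\times\fl(Y)$ is a quasi-isomorphism.
\item If $X$ is nilpotent of finite type, then $\lambda$ identifies $\HH_0(\fl(X))$ with the Malcev Lie algebra of $\pi_1(X)$, and $\HH_n(\fl(X))$ with $\pi_{n+1}(X)\otimes\Q$ for $n\geq1$.
\item If $X$ is an $H$-space, then $\lambda$ induces $\pi_{n+1}(X)\otimes\Q\simeq\HH_n(\fl(X))$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement on unions is clear from the definition of $\fm$. A functor applied degreewise preserves simplicial homotopies, so (1) follows from \ref{kan}. If $X$ has finite type, the exponential identifies $\fm(\G X)$ with the degreewise Malcev completion of $\G X$. Then \ref{bk} gives (2), (4), and (3) for finite spaces. Directed unions give (3) in general.

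For (5), let $K\subset X$ be a finite subspace. By \ref{james}, the inclusion factors up to homotopy through $Z=\Omega\Sigma K$. This is an $H$-space of finite type, so (5) holds for $Z$ by (4). Finitely many elements of $\pi_\bullet(X)$ or of $\HH_\bullet(\fl(X))$ always come from some $K$, hence from some $Z$. So $\lambda$ is additive and its image spans. If $\lambda(a)=0$, we may choose $K$ so that $a$ comes from a class of $K$ already killed by $\lambda$. That class becomes torsion in $Z$, so $a$ is torsion.
\end{proof}

By (1), $\HLm_\bullet$ is a functor on the pointed homotopy category. Concatenation
\[
\CL_\bullet(\fl)\otimes\CL_\bullet(\fl')\to\CL_\bullet(\fl\times\fl')
\]
is a chain map satisfying \eqref{semihopf}. By (3), it gives $\HLm_\bullet$ an external product $\kappa$. By Lemma \ref{triangular}, $\Psi:\CL_\bullet(\fl\times\fl')\to\CL_\bullet(\fl)*\CL_\bullet(\fl')$ is an isomorphism of complexes. Together with (3), this proves (L4).

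\subsection{The morphism to ordinary homology}
Put $F=\G X$ and $V=F_{\mathrm{ab}}\otimes\Q=I/I^2$, so that $s\NN V=\CC_{>0}(X)$ by \ref{kan}. Let $\epsilon=\pm1$ be the universal sign of \ref{brown}. Define $\theta:\CL_\bullet(X)\to\CC_\bullet(X)$ as follows. It is the identity on $\Q$, it is $\epsilon$ times the projection $s\fl(X)\to s\NN V$ on words of length $1$, and it is zero on longer words. This is a natural chain map, since the projection kills brackets.

\begin{theorem}\label{theta}
The induced map $\theta:\HLm_\bullet(X)\to\HH_\bullet(X)$ is a morphism of cocommutative coalgebras. It is bijective in degree $1$ and surjective in degree $2$.
\end{theorem}

\begin{proof}
The chain map $\theta$ is onto. By \eqref{ab}, its kernel is zero in degree $0$ and is $s[\fl_0,\fl_0]$ in degree $1$. These elements are boundaries of words of length $2$, which lie in the kernel. The long exact sequence gives the statements in degrees $1$ and $2$.

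It remains to treat the coproduct, and we may assume that $X$ is finite. For $r\ge2$ put $\mathcal A_r=\NN(\Q[F]/I^r)$. From \eqref{symm} and \ref{brown} we get morphisms of dg coalgebras, compatible as $r$ varies,
\[
\CL_\bullet(X)\xrightarrow{\ \alpha_r\ }\BB\mathcal A_r\xleftarrow{\ \beta_r\ }\CC_\bullet(X).
\]
Projecting onto words of length $1$, reducing modulo $I^2$ and multiplying by $\epsilon$ defines chain maps $\rho_r:\BB\mathcal A_r\to\CC_\bullet(X)$, taken to be the identity in degree $0$. By construction $\rho_r\alpha_r=\theta$.

We have $\rho_r\beta_r=\id$. Indeed, this composite is defined and natural for all spaces. The universal space with an $n$-simplex is $\Delta^n/\mathrm{sk}_0\Delta^n$. It has a single nondegenerate $n$-simplex, whose boundary is nonzero for $n\ge2$. Hence a natural chain endomorphism acts by one and the same scalar in all positive degrees. By \ref{brown}, that scalar is $1$.

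We claim that
\begin{equation}\label{limit}
\rho:\varprojlim_r\HH_\bullet(\BB\mathcal A_r)\to\HH_\bullet(X)\quad\text{is bijective.}
\end{equation}
By the Eilenberg--Zilber theorem, $\BB\mathcal A_r$ is naturally quasi-isomorphic to the total complex of the bar constructions of the algebras $\Q[F_n]/I^r$. This gives a first quadrant spectral sequence with
\[
E^1_{n,q}=\mathrm{Tor}_q^{\Q[F_n]/I^r}(\Q,\Q).
\]
All its terms are finite dimensional, so passing to the inverse limit in $r$ is exact. The rows $q=0$ and $q=1$ are $\Q$ and $V$.

Let $q\ge2$. The Magnus expansion identifies $\Q[F_n]/I^r$ with the weight-graded algebra $\TT(V_n)/\TT^{\ge r}(V_n)$, compatibly with $r$. The bar complex shows that $\mathrm{Tor}_q$ lies in weights at most $q(r-1)$. It also lies in weights at least $r$, because in lower weights the bar complex is that of the free algebra. So the transition map from level $r'$ to level $r$ is zero on $\mathrm{Tor}_q$ once $r'>q(r-1)$. In the limit the rows $q\geq2$ vanish, which proves \eqref{limit}.

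For a class $z$, the compatible families $(\alpha_rz)_r$ and $(\beta_r\theta z)_r$ both have image $\theta z$ under $\rho$. By \eqref{limit}, $\alpha_r=\beta_r\theta$ in homology. Both $\alpha_r$ and $\beta_r$ preserve coproducts, and $\beta_r$ is injective in homology. Hence $\theta$ preserves coproducts.
\end{proof}

This proves (L1) and Theorem B(1), and shows that $\HLm_\bullet$ is computed by a complex.

\subsection{$H$-spaces}
\begin{proposition}\label{hspace}
If $X$ is a homotopy associative $H$-space, then $\HLm_\bullet(X)$ is a coZinbiel-associative bialgebra isomorphic to $\TT(\pi_{>0}(X)\otimes\Q)$. The isomorphism is natural for $H$-maps.
\end{proposition}

\begin{proof}
The bialgebra structure comes from $\kappa$. Put $W=s\HH_\bullet(\fl(X))$, which is $\pi_{>0}(X)\otimes\Q$ by Lemma \ref{model}(5). Words of length $1$ give a map from $W$ to the kernel of $\delta$ on $\HLm_\bullet(X)$. It extends to a morphism of bialgebras $\Phi:\TT(W)\to\HLm_\bullet(X)$.

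The $n$-fold product is induced by a zigzag of dg Lie algebras from $\fl(X)^n$ to $\fl(X)$ whose backward arrows are quasi-isomorphisms. On $\HH_\bullet(\fl(X))^n$ this zigzag induces the sum map, because it is linear and is the identity on each factor. Given $w_1,\dots,w_n\in W$, choose a cycle representing $w_i$ in the $i$-th factor of $\fl(X)^n$. The word formed by these cycles is a cycle of length $n$.

Transporting it along the zigzag shows that $\Phi(w_1\cdots w_n)$ is represented by a cycle of length at most $n$ whose class in $E^1=\TT(W)$ is $w_1\cdots w_n$. So every element of $E^1$ is a permanent cycle. The length spectral sequence degenerates, and $\Phi$ is bijective on associated graded spaces, hence bijective.
\end{proof}

\section{Leibniz homology of abelian and nilpotent groups}

\begin{theorem}
Both theories satisfy \textup{(L2)}. In both cases $\theta(a_1\cdots a_n)$ is the Pontryagin product $[a_1]\cdots[a_n]$.
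\end{theorem}

\begin{proof}
Let $A$ be abelian. The rack differential vanishes, and $\HR_\bullet(A)$ is the bialgebra $\TT(U)$ with $U=\Bbbk[A]/\Bbbk[0]$. By Lemma \ref{multiplicative}, $\mathrm S(a_1,\dots,a_n)=[a_1]\cdots[a_n]$, which is additive in each $a_i$. So $\mathrm S=\mathrm S'q$, where $q:\TT(U)\to\TT(A\otimes\Bbbk)$ is the natural surjection of bialgebras. It follows that $\widetilde{\mathrm S}=\widetilde{\mathrm S'}q$.

The component of $\widetilde{\mathrm S'}$ in $\TT(\HH_1(A))=\TT(A\otimes\Bbbk)$ is the identity, so $\widetilde{\mathrm S'}$ is injective. Therefore $\HLr_\bullet(A)=\TT(A\otimes\Bbbk)$.

For $\HLm_\bullet$, apply Proposition \ref{hspace} to the nerve of $A$, and identify the generators with $A\otimes\Bbbk$ through $\theta$. Lemma \ref{multiplicative} gives the formula for $\theta$. Finally, in characteristic $0$ the Pontryagin product identifies $\HH_\bullet(A)$ with $\Lambda(A\otimes\Bbbk)$ \cite[V.6.4]{KB}.
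\end{proof}

\begin{theorem}\label{nilpotent}
Let $G$ be nilpotent, with Malcev Lie algebra $\fg$. There is a natural quasi-isomorphism $\fl(G)\to\fg$. Consequently $\HLm_\bullet(G,\Q)\simeq\HL_\bullet(\fg)$ as coZinbiel coalgebras.
\end{theorem}

\begin{proof}
The augmentation $\G G\to G$ induces the map $\fl(G)\to\fg$. If $G$ is finitely generated, its nerve is weakly equivalent to a nilpotent space of finite type, and Lemma \ref{model}(1) and (4) apply. In general, both sides commute with the directed union of the finitely generated subgroups.
\end{proof}

\section{Leibniz homology of the linear group}

Let $\mu:\GL(R)\times\GL(R)\to\GL(R)$ be the direct sum which places its two arguments on the odd and on the even coordinates.

\begin{theorem}
The functor $\HLr_\bullet$ satisfies \textup{(L3)}.
\end{theorem}

\begin{proof}
We argue as in \cite{C14}. Appending a letter $g$ on the right of a word gives, up to sign, a chain homotopy between the identity of $\CR_\bullet(G)$ and conjugation by $g$. Every rack chain lies in a finitely generated subgroup. So two homomorphisms which are conjugate on each finitely generated subgroup agree on $\HR_\bullet$, and hence on its quotient $\HLr_\bullet$.

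On $\GL_n(R)^3$, the maps $\mu(\mu\times\id)$ and $\mu(\id\times\mu)$ are conjugate by a permutation matrix. The same is true of $\mu(-,1)$, $\mu(1,-)$ and $\id$ on $\GL_n(R)$. So $\HLr_\bullet(\mu)\kappa$ is associative and unital.
\end{proof}

\begin{theorem}
The functor $\HLm_\bullet$ satisfies \textup{(L3)}, and $\HLm_\bullet(\GL(R),\Q)\simeq\TT(K_{>0}(R)\otimes\Q)$ as bialgebras.
\end{theorem}

\begin{proof}
Let $X$ be the nerve of $\GL(R)$. We use a model of $X^+$ with finitely many new cells. Let $P$ be a finite acyclic space whose fundamental group maps onto the alternating group $A_5$, for instance a model of the punctured Poincar\'e sphere. Permutation matrices give a map $P\to X$.

Let $N$ be the normal closure of the image of $A_5$ in $\GL(R)$. Since $A_5$ is perfect, $N\subset\mathrm E(R)$. The group $N$ contains all even permutation matrices, so the class of $e_{ij}(a)$ modulo $N$ does not depend on $(i,j)$. Hence
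\[
e_{13}(a)=[e_{12}(a),e_{23}(1)]\equiv[e_{12}(a),e_{34}(1)]=1\pmod N,
\]
and $N=\mathrm E(R)$. The map from $X$ to the reduced mapping cone $X\cup_PCP$ is a pushout of the acyclic map $P\to CP$, and it kills exactly $N$. So it is the plus construction $X\to X^+$.

For every finite $K\subset X$ containing the image of $P$, the map $K\to K\cup_PCP$ is a homology equivalence. By Lemma \ref{model}(2) and passage to the union, $\fl(X)\to\fl(X^+)$ is a quasi-isomorphism. By \ref{james}, $\mu$ induces a homotopy associative $H$-space structure on $X^+$. Proposition \ref{hspace} now applies, and $\pi_n(X^+)=K_n(R)$ for $n\geq1$.
\end{proof}

\section{Pre-crossed modules}

A \textit{pre-crossed module} is a homomorphism $\partial:M\to G$, with a right action of $G$ on $M$ by automorphisms, such that $\partial(m^g)=g^{-1}\partial(m)g$. The objects $\id:G\to G$ form a full subcategory isomorphic to the category of groups.

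\begin{proposition}
Both theories satisfy \textup{(L5)}.
\end{proposition}

\begin{proof}
The group $M$ is a pointed rack for $m\lhd m'=m^{\partial m'}$, and $\partial$ is a rack morphism. Let $\HLr_\bullet(\partial)$ be the image of $\widetilde{\mathrm S}\circ\HR_\bullet(\partial)$. For $\partial=\id$ this is $\HLr_\bullet(G)$.

For the second theory, put $E=M\rtimes G$. Let $i:G\to E$ be the inclusion and $u:E\to G$ the projection. Let $t:E\to G$ be the homomorphism equal to $\partial$ on $M$ and to the identity on $G$. On the ideal $\fh=\ker\big(u:\fl(E)\to\fl(G)\big)$ put, following \cite{LP},
\[
\{x,y\}=[x,it(y)].
\]
Since $ti=\id$, we have $t\{x,y\}=[tx,ty]$. The Jacobi identity then shows that $\fh$ is a dg Leibniz algebra, and $t:\fh\to\fl(G)$ is a morphism. Define $\HLm_\bullet(\partial)=\HH_\bullet(\CL_\bullet(\fh))$.

If $\partial=\id$, then $(u,t):E\to G\times G$ is an isomorphism. As $u$ is split surjective, Lemma \ref{model}(3) shows that $t:\fh\to\fl(G)$ is a quasi-isomorphism.
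\end{proof}

This completes the proofs of Theorems A and B.

\begin{remark*}
If $E$ is nilpotent, Theorem \ref{nilpotent} identifies $\HLm_\bullet(\partial)$ with the Leibniz homology of the Malcev Lie algebra of $M$ for the bracket $[x,\partial y]$. This bracket need not be antisymmetric.
\end{remark*}

\section{The obstruction in positive characteristic}

Let $\Bbbk$ have characteristic $p>0$. A \textit{lattice} is a finitely generated free abelian group $L$, and $\CC_\bullet(L)$ is its normalized bar complex over $\Bbbk$.

\begin{theorem}\label{nogo}
There is no functor $\mathrm K$ from lattices to nonnegatively graded complexes over $\Bbbk$, with a natural chain map $\varphi:\mathrm K\to\CC_\bullet$, such that $\varphi$ is bijective on $\HH_0$ and $\HH_1$, and $\HH_n(\mathrm K(L))\simeq\TT^n(L\otimes\Bbbk)$ naturally for all $n\ge2$.
\end{theorem}

\subsection{A cohomology class}
Let $\Gamma=(\Z/p)^4$, let $x_1,\dots,x_4$ be a basis of $\HH^2(\Gamma,\Z)$, and put $\zeta=x_1x_2+x_3x_4$. We use the same letters for their images in $\mathcal H=\HH^\bullet(\Gamma,\Bbbk)$. Let $\mathcal P$ be the Steenrod operation $P^1$, or $Sq^2$ if $p=2$. It has degree $2p-2$. Since $\zeta$ is integral, the Cartan formula gives
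\[
\mathcal P(\zeta v)=\mathcal P(\zeta)v+\zeta\mathcal P(v),
\]
also when $p=2$.

\begin{lemma}\label{zeta}
The class $\zeta$ is not a zero divisor in $\mathcal H$, and $\mathcal P(\zeta)\notin\zeta\mathcal H$.
\end{lemma}

\begin{proof}
The ring $\mathcal H$ is free over the polynomial ring $\Bbbk[x_1,\dots,x_4]$, on a basis containing $1$. So it suffices to prove both claims in that polynomial ring, where the first is clear. We have $\mathcal P(\zeta)=x_1^px_2+x_1x_2^p+x_3^px_4+x_3x_4^p$. At the point $(1,1,z,-z^{-1})$, with $z$ an indeterminate, $\zeta$ vanishes and $\mathcal P(\zeta)$ equals $2-z^{p-1}-z^{1-p}\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{nogo}}
Suppose that $\mathrm K$ and $\varphi$ exist. Replace $\mathrm K(L)$ and $\CC_\bullet(L)$ by the kernels of their split surjections to $\mathrm K(0)$ and $\CC_\bullet(0)$, keeping the notation. Let $\pi:\CC_\bullet(L)\to s(L\otimes\Bbbk)$ be the natural chain map with $\pi[l]=l$. The cone of $\psi=\pi\varphi$ has homology $\TT^n(L\otimes\Bbbk)$ in degree $n+1$ for $n\ge2$, and no other homology.

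\subsubsection*{A simplicial lattice}
Put $m=2p+2$. Choose a resolution $W\to\Z$ by finitely generated free $\Z\Gamma$-modules, and represent $\zeta$ by a chain map $W\to s^4\Z$. Let $D$ be the simplicial $\Gamma$-lattice whose normalization is $s^{m-1}\mathrm{Cone}(\zeta)$. This normalization vanishes in degrees below $m$.

We evaluate our functors on $D$ degreewise and take total complexes. We obtain maps of complexes of $\Bbbk\Gamma$-modules
\[
\mathrm K(D)\xrightarrow{\ \varphi\ }\CC_\bullet(D)\xrightarrow{\ \pi\ }s(D\otimes\Bbbk).
\]
For such a complex $Y$, write $\Ext^\bullet(Y)$ for the hyper-Ext $\Ext^\bullet_{\Bbbk\Gamma}(Y,\Bbbk)$. It is an $\mathcal H$-module. Multiplication by $\zeta$ is injective on $\mathcal H$, so the long exact sequence of the cone gives
\begin{equation}\label{cyclic}
\Ext^\bullet\big(s(D\otimes\Bbbk)\big)=(\mathcal H/\zeta\mathcal H)\cdot\iota,\qquad|\iota|=m+1 .
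\end{equation}
The same computation over $\mathbb F_p$ shows that $\iota$ and the relation $\zeta\iota=0$ are defined over $\mathbb F_p$.

\subsubsection*{A stable range}
By the Eilenberg--Zilber theorem, the simplicial vector space $\TT^n(D\otimes\Bbbk)$ has no homotopy below degree $nm$. The spectral sequence of the double complex then shows that the cone of $\psi$ on $D$ has no homology below degree $2m+3$. Therefore
\begin{equation}\label{range}
\psi^*:\Ext^j\big(s(D\otimes\Bbbk)\big)\to\Ext^j(\mathrm K(D))\quad\text{is bijective for }j\le2m+1 .
\end{equation}

\subsubsection*{A Steenrod operation}
The complex $\CC_\bullet(D)$ computes, equivariantly, the reduced chains of the pointed $\Gamma$-space $\BB D$, the diagonal of the degreewise nerve of $D$. So, as $\mathcal H$-modules,
\[
\Ext^\bullet(\CC_\bullet(D))=\HH^\bullet(\mathrm E\Gamma\times_\Gamma\BB D,\BB\Gamma;\Bbbk).
\]
The class $v=\pi^*\iota$ is defined over $\mathbb F_p$ and satisfies $\zeta v=0$. Applying $\mathcal P$ gives $\mathcal P(\zeta)v+\zeta\mathcal P(v)=0$, in degree $m+2p+3=2m+1$. We extend scalars to $\Bbbk$ and apply the $\mathcal H$-linear map $\varphi^*$:
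\[
\mathcal P(\zeta)\,\psi^*\iota+\zeta\,\varphi^*\mathcal P(v)=0 .
\]
By \eqref{range} and \eqref{cyclic}, the class $\varphi^*\mathcal P(v)$ is a multiple of $\psi^*\iota$, so $\zeta$ kills it. Hence $\psi^*(\mathcal P(\zeta)\iota)=0$. By \eqref{range} and \eqref{cyclic} again, $\mathcal P(\zeta)\in\zeta\mathcal H$. This contradicts Lemma \ref{zeta}. \qed

\subsection{Proof of Theorem C}
The statement over $\Bbbk$ is immediate from Theorem \ref{nogo}. For the integral form, suppose that $\mathrm K$ is a functorial complex of abelian groups with $\HH_n(\mathrm K(L))\simeq L^{\otimes n}$ naturally. Suppose also that it has a natural map to the integral bar complex which is bijective on $\HH_0$ and $\HH_1$. The cone of multiplication by $p$ must here be replaced by a complex of vector spaces. So choose a functorial degreewise free replacement of $\mathrm K$, and tensor it with $\mathbb F_p$. The groups $L^{\otimes n}$ are torsion free, so the result satisfies the conditions of Theorem \ref{nogo}, which is impossible. \qed

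\begin{remark*}
Theorem C also excludes a functorial classifying space with a natural map to $\BB G$. Allowing a natural zigzag $\mathrm K\xleftarrow{\sim}\mathrm K'\to\CC_\bullet$ changes nothing, since one can replace $\mathrm K$ by $\mathrm K'$.

The naturality that we added to (L2) is automatic on lattices. By Burgunder's theorem \cite{Bu}, a connected coZinbiel-associative bialgebra is the tensor bialgebra on the kernel of $\delta$. If $\dim\HL_n(\Z^r)=r^n$ for all $n$, this kernel lies in degree $1$. Then $\delta^{(n)}$ is a natural isomorphism from $\HL_n$ to $\HL_1^{\otimes n}$.
\end{remark*}

\appendix
\section{Loop groups and completions}

Spaces are simplicial sets with one vertex. Their homotopy category is that of pointed connected CW complexes. A space has \textit{finite type} if it has finitely many simplices in each degree.

\subsection{The loop group \textnormal{\cite[Ch.~V]{GJ}}}\label{kan}
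The simplicial group $\G X$ is free in degree $n$ on $X_{n+1}\setminus s_0X_n$, and $\pi_n(\G X)=\pi_{n+1}(X)$. It is cofibrant and fibrant, so $\G$ sends weak equivalences to simplicial homotopy equivalences. The formulas for its faces identify $s\NN((\G X)_{\mathrm{ab}}\otimes\Q)$ with $\CC_{>0}(X)$.

\subsection{The twisting cochain \textnormal{\cite{EB,Sz}}}\label{brown}
There is a natural twisting cochain $\CC_\bullet(X)\to\NN\Q[\G X]$, or equivalently a natural morphism of dg coalgebras $\CC_\bullet(X)\to\BB\NN\Q[\G X]$. It sends a $1$-simplex $x$ to an element congruent to $\epsilon(x-1)$ modulo $I^2$. The sign $\epsilon$ depends only on conventions.

\subsection{Rational completion \textnormal{\cite{BK}}}\label{bk}
The degreewise Malcev completion of $\G X$ is a natural model for the loop space of $\Q_\infty X$ (IV.4.1). The functor $\Q_\infty$ sends rational homology equivalences to weak equivalences (I.5.5), and it preserves finite products up to weak equivalence (I.7.2). If $X$ is nilpotent, then $\pi_n(X)\to\pi_n(\Q_\infty X)$ is the rationalization for every $n\geq1$ (V.3.1).

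\subsection{$H$-spaces}\label{james}
If $X$ is a connected $H$-space, then $X\to\Omega\Sigma X$ has a homotopy retraction. If $K$ is finite and connected, then $\Omega\Sigma K$ has the homotopy type of a space of finite type \cite{J}. The direct sum $\mu$ extends to $\BB\GL(R)^+$ and makes it a homotopy associative $H$-space \cite{L76}.

\end{document}
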